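\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathcal{R}}
\renewcommand{\SS}{\mathcal{S}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\m}[1]{\mathsf{#1}}
\newcommand{\Var}{\mathsf{Var}}
\newcommand{\src}{\mathsf{src}}
\newcommand{\tgt}{\mathsf{tgt}}
\newcommand{\Blk}{\mathsf{Blk}}
\newcommand{\LBlk}{\mathsf{LBlk}}
\newcommand{\pto}{\rightrightarrows}
\newcommand{\pfrom}{\leftleftarrows}
\newcommand{\conv}{\Leftrightarrow}
\newcommand{\dom}{\sqsupseteq}
\newcommand{\pair}[2]{\langle #1,#2\rangle}

\title{Labelings for Multi-Steps and the Variable Condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

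\begin{document}
\maketitle

\begin{abstract}
Zankl, Felgenhauer, and Middeldorp proved that a left-linear term
rewrite system is confluent if its parallel critical peaks are
decreasing and satisfy a variable condition. We strengthen this theorem
by labeling multi-steps, represented as proof terms. The labeling then
determines which critical peaks must be inspected and which variable
condition, if any, is needed. The resulting criterion is strictly
stronger than the original theorem, than its compositional extension by
Shintani and Hirokawa, and than Okui's criterion. We also show that the
variable condition cannot simply be omitted: there is a finite linear
system that is not confluent although every parallel critical pair is
joined by one parallel step on each side.
\end{abstract}

\section{Introduction}

Confluence guarantees that the result of a computation does not depend
on the order in which rules are applied. A very general way to prove it
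is van Oostrom's decreasing diagrams technique~\cite{vO94,vO08}, which
is complete for abstract rewrite systems~\cite{EIR26}. To obtain a finite
test for a term rewrite system (TRS), one needs labelings for which
only critical peaks have to be examined.

Zankl, Felgenhauer, and Middeldorp~\cite{ZFM15} developed a framework
for such labelings. Their main result (Theorem~\ref{thm:zfm} below)
concerns left-linear TRSs. It requires that all parallel critical peaks
are decreasing and obey a variable condition, which goes back to
Toyama~\cite{T81}. For rule labelings, Shintani and Hirokawa~\cite{SH24}
extended this result to conversions, two labeling functions, and a
confluent subsystem. Two other families of criteria have no variable
condition. Those based on single steps~\cite{vO08,ZFM15} restrict
duplication, and those based on multi-steps~\cite{O98,F15,DFJL22}
inspect additional peaks. Each family fixes one kind of step in advance.

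In this article the kind of step is left to the labeling. Our
contributions are the following.
\begin{itemize}
\item
We prove a commutation criterion for labelings of multi-steps
(Theorem~\ref{thm:main}). The variable condition is replaced by an
inequality between proof terms.
\item
We derive a direct strengthening of Theorem~\ref{thm:zfm}
(Theorem~\ref{thm:conc}), with a parameter that says where redexes may
be contracted simultaneously. Extreme values of the parameter give the
three families above. Intermediate values give new finite criteria.
\item
The simplest improvement one could hope for is Theorem~\ref{thm:zfm}
without any variable condition. We refute this statement, even for
linear TRSs and a constant labeling (Theorem~\ref{thm:cex}). Every
counterexample must contain a left-hand side that overlaps two nested
redexes (Corollary~\ref{cor:nested}).
\end{itemize}

\begin{example}\label{ex:intro}
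Let $J(y)$ abbreviate
$\m f(\m f(\m f(\m a,\m a,\m a),\m a,\m a),\m f(\m a,y,\m a),\m a)$
and consider the TRS with the single rule
\[
\m f(\m f(x,y_1,z_1),y_2,z_2) \to \m f(x,y_2,J(y_2))
\]
The rule is duplicating and non-terminating. Its critical peak cannot be
joined in accordance with the variable condition, and one of its
simultaneous critical peaks violates Okui's condition. We will prove
confluence with a constant labeling, by inspecting the ordinary
critical peak only.
\end{example}

Section~\ref{sec:pre} fixes notation. Labelings for multi-steps are the
subject of Section~\ref{sec:multi}, and Section~\ref{sec:var} applies
them to the variable condition. We compare our results with the
literature in Section~\ref{sec:ass}, discuss automation in
Section~\ref{sec:imp}, and conclude in Section~\ref{sec:con}.

\section{Preliminaries}\label{sec:pre}

We use standard notions of term rewriting~\cite{TeReSe}. Throughout,
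$\RR$ and $\SS$ are left-linear TRSs over a signature $\FF$. We regard
them as disjoint, tagging rules if necessary. Confluence of $\RR$ is
commutation of $\RR$ with a copy $\SS$ of itself. The \emph{pattern} of a
redex at position $p$ for the rule $l \to r$ is the set of positions
$pq$ with $q$ a function position of $l$. Two redexes \emph{overlap} if
their patterns intersect.

For each rule $\rho\colon l \to r$ of $\RR \cup \SS$, where
$x_1,\dots,x_n$ are the variables of $l$, we introduce an $n$-ary
\emph{rule symbol} $\rho$. \emph{Proof terms}~\cite[Chapter~8]{TeReSe}
are built from variables, function symbols, and rule symbols. Terms,
contexts, and substitutions without rule symbols are called
\emph{plain}; unless we say so, they may contain rule symbols. The plain
terms $\src(A)$ and $\tgt(A)$ are obtained from $A$ by replacing every
rule symbol by its left-hand side and its right-hand side, respectively.

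Each occurrence of a rule symbol in $A$ marks a redex of $\src(A)$,
called a \emph{redex of $A$}. These redexes do not overlap, and every
set of non-overlapping redexes of a term is marked by a unique proof
term. If all rule symbols of $A$ belong to $\RR$ then $A$ is an
\emph{$\RR$-multi-step}, and likewise for $\SS$. We write
$\src(A) \Rightarrow_A \tgt(A)$. A multi-step is \emph{empty} if it has
no redex, \emph{single} if it has one, and \emph{parallel} (written
$\pto$) if no rule symbol lies below another.

Labels are compared by a preorder $\geqslant$ and a well-founded order
$>$ with ${\geqslant}\cdot{>}\cdot{\geqslant} \subseteq {>}$. A subscript
${<}\alpha$ on an arrow means that the label is below $\alpha$, and
${<}\alpha\beta$ that it is below $\alpha$ or below $\beta$.

We need the following form of decreasing diagrams. Given relations
$\to_{1,\alpha}$ and $\to_{2,\alpha}$ for $\alpha \in I$, let
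$\leftrightarrow_\alpha$ be the union of $\leftarrow_{1,\alpha}$ and
$\to_{2,\alpha}$.

\begin{theorem}[{\cite{vO08}, \cite[Section~4]{SH24}}]\label{thm:dd}
Let $I$ be well-founded with least element $0$. Suppose that
$\to_{1,0}$ and $\to_{2,0}$ commute and that
\[
{\leftarrow_{1,\alpha}} \cdot {\to_{2,\beta}} \subseteq
{\leftrightarrow^*_{<\alpha}} \cdot {\to^=_{2,\beta}} \cdot
{\leftrightarrow^*_{<\alpha\beta}} \cdot {\leftarrow^=_{1,\alpha}} \cdot
{\leftrightarrow^*_{<\beta}}
\]
for all $(\alpha,\beta) \neq (0,0)$. Then $\bigcup_\alpha \to_{1,\alpha}$
and $\bigcup_\alpha \to_{2,\alpha}$ commute.
\end{theorem}

Van Oostrom's version requires the inclusion for all pairs. The version
above follows from it by replacing the two relations of index $0$ by
their transitive closures, because for $\alpha \neq 0$ induction gives
${\leftarrow_{1,\alpha}} \cdot {\to^*_{2,0}} \subseteq
{\leftrightarrow^*_{<\alpha}} \cdot {\leftarrow^=_{1,\alpha}}$.

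A labeling of single steps is a \emph{weak LL-labeling}~\cite{ZFM15} if
it has two properties.
\begin{itemize}
\item
A comparison by $\geqslant$ or $>$ between the labels of two steps
persists when the same plain context and substitution are applied to both.
\item
If two steps from the same term do not overlap, then the label of each
is at least the label of any of its residuals after the other.
\end{itemize}
(We use the characterization given in \cite[Section~4]{ZFM15}.) Examples
are the \emph{rule labelings}, which assign a natural number to each
rule. A multi-step is labeled by the set of the labels of its redexes,
each viewed as a single step from the source. Such sets are ordered as
follows: $\Gamma \geqslant \Delta$ if every element of $\Delta$ is at
most some element of $\Gamma$, and $\Gamma > \Delta$ if
$\Gamma \neq \varnothing$ and every element of $\Delta$ is below some
element of $\Gamma$. On finite sets this is again a preorder with a
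compatible well-founded order.

\begin{theorem}[{\cite[Section~4]{ZFM15}}]\label{thm:zfm}
Fix a weak LL-labeling for $\RR$. Then $\RR$ is confluent if every
parallel critical peak $t \pfrom^P_\Gamma s \to_\Delta u$, where $P$ is
the set of contracted positions, admits a valley
\[
t \to^*_{<\Gamma} \cdot \pto_{\leqslant\Delta} \cdot \to^*_{<\Gamma\Delta}
\cdot \leftarrow^*_{<\Gamma\Delta} v \pfrom^Q_{\leqslant\Gamma} \cdot
\leftarrow^*_{<\Delta} u
\]
with $\Var(v|_Q) \subseteq \Var(s|_P)$.
\end{theorem}

The final inclusion is the \emph{variable condition}.

\section{Labelings for Multi-Steps}\label{sec:multi}

In this section we label arbitrary proof terms.
Section~\ref{sec:mlab} states the requirements on a labeling, and
Section~\ref{sec:peaks} shows that they reduce commutation to critical
peaks.

\subsection{M-labelings}\label{sec:mlab}

Let $\leadsto$ be the rewrite relation on proof terms generated by
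\[
\rho(x_1,\dots,x_n) \to l \qquad\text{and}\qquad l \to r
\]
for all rules $\rho\colon l \to r$ of $\RR \cup \SS$. A step of the first
kind unmarks a redex. A step of the second kind contracts an unmarked
redex that overlaps no marked one.

\begin{lemma}\label{lem:dev}
Every multi-step $A$ can be developed into a sequence of single steps
$A_1,\dots,A_k$ with $A \leadsto^* A_i$ for all $i$. Moreover,
$A \leadsto^* \src(A) \leadsto^* \tgt(A)$.
\end{lemma}
\begin{proof}
If $A$ is not empty, choose an innermost rule symbol. Unmarking all
other redexes gives $A_1$. Unmarking and then contracting the chosen
redex gives a multi-step from $\tgt(A_1)$ to $\tgt(A)$ with one redex
fewer, so the first claim follows by induction. For the second claim,
unmark all redexes and then follow the development.
\end{proof}

\begin{definition}
An \emph{M-labeling} is a mapping $\ell$ from proof terms to labels such
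that
\begin{enumerate}
\item[(M1)]
$\ell(A) > \ell(B)$ implies $\ell(C[A\theta]) > \ell(C[B\theta])$ for
all plain contexts $C$ and plain substitutions $\theta$, and
\item[(M2)]
$A \leadsto B$ implies $\ell(A) \geqslant \ell(B)$.
\end{enumerate}
We write $A \gtrsim B$ if $\ell(C[A]) \geqslant \ell(C[B])$ for all
contexts $C$.
\end{definition}

The relation $\gtrsim$ is a preorder that is closed under contexts and
contains $\leadsto$.

An occurrence of a variable in a proof term is \emph{dead} if it lies
in an argument that some rule symbol erases, and \emph{live} otherwise.
Redexes at dead occurrences need not be contracted. So we let
$A * \sigma$ be the result of substituting $x\sigma$ for the live and
$\src(x\sigma)$ for the dead occurrences of each variable $x$. Then
$A\sigma \leadsto^* A * \sigma$, and these two proof terms have the same
source and the same target. If $w$ is plain then $w * \sigma = w\sigma$.

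\begin{definition}
We say that $A$ \emph{dominates} $A'$, written $A \dom A'$, if
$A\sigma \gtrsim A' * \sigma$ for all substitutions $\sigma$.
\end{definition}

Note that $A \leadsto^* A'$ implies $A \dom A'$. In particular, a plain
term dominates all its reducts.

\begin{remark}\label{rem:pairs}
One may take the proof terms themselves as labels. Suppose that
$\geqslant$ is closed under contexts and substitutions and contains
$\leadsto$, and that $>$ is closed under plain contexts and plain
substitutions. Then the identity is an M-labeling, and $A \geqslant A'$
implies $A \dom A'$. Thus domination can be established by the term
orders used in termination proofs.
\end{remark}

The next definition makes it possible to use prior knowledge about
subsystems, as in~\cite{SH24}.

\begin{definition}
A \emph{base} for an M-labeling consists of commuting subsystems
$\RR_0 \subseteq \RR$ and $\SS_0 \subseteq \SS$ and a label $0$ such that
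\begin{itemize}
\item every non-empty multi-step has label $0$ or a label above $0$,
\item every single step of $\RR_0$ or $\SS_0$ has label $0$, and
\item multi-steps with label $0$ use only rules of $\RR_0 \cup \SS_0$.
\end{itemize}
\end{definition}

Every M-labeling has the \emph{empty base}, with
$\RR_0 = \SS_0 = \varnothing$ and a fresh least label~$0$.

\subsection{Critical peaks}\label{sec:peaks}

A \emph{peak} $(A,B)$ consists of an $\RR$-multi-step $A$ and an
$\SS$-multi-step $B$ with the same source. Its \emph{overlap graph} has
the redexes of $A$ and of $B$ as vertices, and edges between overlapping
redexes. The following notion and lemma are adapted from~\cite{HNOO19}.

\begin{definition}
A peak $(A,B)$ with source $s$ is \emph{critical} if $A$ and $B$ are
non-empty, the overlap graph is connected, $s$ is linear, and every
function position of $s$ belongs to the pattern of a redex of $A$ or $B$.
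\end{definition}

Critical peaks are considered up to renaming of variables. Those
consisting of two single steps are the ordinary critical peaks. If $A$
and $B$ are both parallel, then one of them is a single step at the root
and all redexes of the other overlap it. So these are the parallel
critical peaks and their mirror images. The overlap of a rule with its
own copy at the root is included, and is joined by empty steps.

\begin{lemma}\label{lem:decomp}
Every peak $(\Phi,\Psi)$ whose source is not a variable has the form
$(A\sigma,B\tau)$, where
\begin{itemize}
\item $(A,B)$ is a peak whose source is linear and not a variable,
\item $(A,B)$ is critical, or one of $A$ and $B$ is empty, and
\item $(x\sigma,x\tau)$ is a peak for every variable $x$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $s$ be the source. If neither multi-step has a redex at the root,
take $A = B = f(x_1,\dots,x_n)$, where $f$ is the root symbol of $s$.

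Otherwise let $K$ be the connected component of a root redex in the
overlap graph, and let $U$ be the union of the patterns in $K$. Each
pattern is a connected set of nodes of $s$. Hence $U$ is connected, and
as it contains the root, it is closed under prefixes. Obtain $s_0$ from
$s$ by replacing the subterms at the minimal positions outside $U$ by
distinct variables. By left-linearity, the members of $K$ are redexes of
$s_0$. They determine $A$ and $B$, and $(A,B)$ is critical unless one
side is empty. All other redexes have patterns disjoint from $U$, so they
lie in the replaced subterms. They determine $\sigma$ and $\tau$, which
we take to be the identity outside $\Var(s_0)$.
\end{proof}

In conversions, $\conv$ denotes a backward $\RR$-multi-step or a forward
$\SS$-multi-step.

\begin{definition}\label{def:dec}
A critical peak $(A,B)$ with source $s$ is \emph{decreasing} for an
M-labeling $\ell$ if there is a conversion
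\begin{equation}\label{eq:dec}
\tgt(A) \conv^*_{<\ell(A)} \cdot \Rightarrow_{B'} \cdot
\conv^*_{<\ell(A)\ell(B)} \cdot \Leftarrow_{A'} \cdot
\conv^*_{<\ell(B)} \tgt(B)
\end{equation}
with an $\RR$-multi-step $A'$ and an $\SS$-multi-step $B'$, possibly
empty, such that $A \dom A'$, $B \dom B'$, and $s \dom w$ for every term
$w$ of the conversion.
\end{definition}

The last requirement holds automatically for valleys. It generalizes
the fan property of~\cite{NFZ17}, which asks that all terms are reducts
of~$s$.

We call a conversion of shape~\eqref{eq:dec} \emph{extended} if its first
segment may in addition contain backward single $\RR_0$-steps and forward
single $\SS_0$-steps. The next lemma is the core of our argument.

\begin{lemma}\label{lem:comp}
Let $\ell$ be an M-labeling with a base, and suppose that all critical
peaks $(A,B)$ with $(\ell(A),\ell(B)) \neq (0,0)$ are decreasing. Then
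every peak $(\Phi,\Psi)$ with source $s$ has an extended conversion
\[
\tgt(\Phi) \conv^*_{<\ell(\Phi)} \cdot \Rightarrow_{\Psi'} \cdot
\conv^*_{<\ell(\Phi)\ell(\Psi)} \cdot \Leftarrow_{\Phi'} \cdot
\conv^*_{<\ell(\Psi)} \tgt(\Psi)
\]
such that $\Phi \gtrsim \Phi'$, $\Psi \gtrsim \Psi'$, and $s \gtrsim w$
for every term $w$ in it.
\end{lemma}
\begin{proof}
We use induction on $s$. If $s$ is a variable, all steps can be taken
empty. Otherwise write $(\Phi,\Psi) = (A\sigma,B\tau)$ as in
Lemma~\ref{lem:decomp}. Let $s_0$ be the source of $A$ and let $\theta$
map $x$ to $\src(x\sigma) = \src(x\tau)$, so that $s = s_0\theta$.

\emph{The outer conversion.}
The peak $(A,B)$ has an extended conversion
\[
\tgt(A) = w_0 \conv^* w_1 \Rightarrow_{B'} w_2 \conv^* w_3
\Leftarrow_{A'} w_4 \conv^* w_5 = \tgt(B)
\]
that meets the requirements of Definition~\ref{def:dec}. There are three
cases.
\begin{itemize}
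\item
If $B$ is empty, take $A' = A$, $B' = \tgt(A)$, and no further steps.
The case of empty $A$ is symmetric.
\item
If the peak is critical with labels $(0,0)$, commutation of the base
gives $\tgt(A) \to^*_{\SS_0} \cdot \leftarrow^*_{\RR_0} \tgt(B)$. Use this
as the first segment and take $A' = B' = \tgt(B)$.
\item
Otherwise the conversion exists by assumption.
\end{itemize}
In the first two cases all required dominations follow from
$\leadsto^*$.

\emph{The inner conversions.}
For $x \in \Var(s_0)$ the term $x\theta$ is a proper subterm of $s$, so
the induction hypothesis applies to $(x\sigma,x\tau)$. For other
variables this peak is trivial. We obtain plain substitutions
$\theta_0,\dots,\theta_5$ and substitutions $\sigma'$ and $\tau'$ with
extended conversions
\[
\tgt(x\sigma) = x\theta_0 \conv^* x\theta_1 \Rightarrow_{x\tau'}
x\theta_2 \conv^* x\theta_3 \Leftarrow_{x\sigma'} x\theta_4 \conv^*
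x\theta_5 = \tgt(x\tau)
\]
where $x\sigma \gtrsim x\sigma'$ and $x\tau \gtrsim x\tau'$. Every term
$e$ in the conversion for $x$ satisfies
\begin{equation}\label{eq:inner}
x\sigma \gtrsim x\theta \gtrsim e \qquad\text{and}\qquad
x\tau \gtrsim x\theta \gtrsim e
\end{equation}

\emph{The combination.}
Let $\Phi' = A' * \sigma'$ and $\Psi' = B' * \tau'$. Consider
\begin{align*}
\tgt(\Phi) = w_0\theta_0 &\conv^* w_0\theta_1 \conv^* w_1\theta_1
\Rightarrow_{\Psi'} w_2\theta_2 \conv^* w_2\theta_3 \conv^* w_3\theta_3 \\
&\Leftarrow_{\Phi'} w_4\theta_4 \conv^* w_5\theta_4 \conv^* w_5\theta_5
= \tgt(\Psi)
\end{align*}
where the inner conversions are performed at one variable occurrence
after the other. We have
$\Phi = A\sigma \gtrsim A\sigma' \gtrsim A' * \sigma' = \Phi'$, and
likewise $\Psi \gtrsim \Psi'$. Each term of the combination arises from a
term $w$ of the outer conversion by replacing variable occurrences by
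terms of the respective inner conversions. For such a term $\bar w$ we get
$s = s_0\theta \gtrsim w\theta \gtrsim \bar w$ from $s_0 \dom w$
and~\eqref{eq:inner}.

It remains to bound the labels in the three segments. Single steps of
the base remain such steps, and they stay in the first segment.

An outer step $D$ with $\ell(D) < \ell(A)$ becomes $D\theta_i$ for some
$i$. By (M1) and~\eqref{eq:inner},
\[
\ell(D\theta_i) < \ell(A\theta_i) \leqslant \ell(A\sigma) = \ell(\Phi)
\]

An inner step $E$ with $\ell(E) < \ell(x\sigma)$ becomes $C[E]$. The plain
context $C$ arises from a term $w$ of the outer conversion by replacing
one occurrence of $x$ by the hole, and the other variable occurrences by
terms of their inner conversions. By (M1), \eqref{eq:inner}, and
$s_0 \dom w$,
\[
\ell(C[E]) < \ell(C[x\sigma]) \leqslant \ell(w\sigma) \leqslant
\ell(s_0\sigma) \leqslant \ell(A\sigma) = \ell(\Phi)
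\]

In the same way, steps below $\ell(B)$ or $\ell(x\tau)$ become steps below
$\ell(\Psi)$. Hence every step is allowed in its segment.
\end{proof}

\begin{theorem}\label{thm:main}
Let $\ell$ be an M-labeling with a base for the left-linear TRSs $\RR$
and $\SS$. If all critical peaks $(A,B)$ with
$(\ell(A),\ell(B)) \neq (0,0)$ are decreasing, then $\RR$ and $\SS$
commute.
\end{theorem}
\begin{proof}
Let $I$ consist of $0$ and the labels of the non-empty multi-steps. Let
$\to_{1,\alpha}$ consist of the non-empty $\RR$-multi-steps with label at
most $\alpha$, and define $\to_{2,\alpha}$ likewise for $\SS$. A label
above $0$ cannot be at most $0$. Hence $\to_{1,0}$ lies between
$\to_{\RR_0}$ and $\to^*_{\RR_0}$, and similarly for $\to_{2,0}$. So these
two relations commute.

Now let $(\Phi,\Psi)$ be a peak with $\ell(\Phi) \leqslant \alpha$ and
$\ell(\Psi) \leqslant \beta$, where $(\alpha,\beta) \neq (0,0)$. The
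hypothesis is symmetric in $\RR$ and $\SS$, so we may assume
$\alpha \neq 0$. Take the conversion of Lemma~\ref{lem:comp} and delete
its empty steps. The additional steps of the first segment have label
$0 < \alpha$. Labels below $\ell(\Phi)$ are below $\alpha$, and labels
below $\ell(\Psi)$ are below $\beta$. Finally,
$\ell(\Phi') \leqslant \alpha$ and $\ell(\Psi') \leqslant \beta$. Thus
Theorem~\ref{thm:dd} applies.
\end{proof}

There may be infinitely many critical peaks. The next section shows how
a labeling makes all but finitely many of them decreasing for free.
Another way to obtain a finite test is to rank one system above the other.

\begin{corollary}\label{cor:single}
Let $\ell$ be an M-labeling with $\ell(A) > \ell(B)$ for all non-empty
$\RR$-multi-steps $A$ and all non-empty $\SS$-multi-steps $B$. Then $\RR$
and $\SS$ commute if all critical peaks $(A,B)$ with a single step $B$ are
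decreasing.
\end{corollary}
\begin{proof}
Use the empty base. If $\Psi$ has at most one redex, the induction in
Lemma~\ref{lem:comp} meets only critical peaks of the stated kind. Repeat
the proof of Theorem~\ref{thm:main} with only single steps in
$\to_{2,\beta}$, developing every $\SS$-multi-step of the conversion. By
Lemma~\ref{lem:dev} and (M2) this does not increase labels. The steps
obtained from $\Psi'$ have labels below $\ell(\Phi)$, so they can be added
to the first segment.
\end{proof}

\section{The Variable Condition}\label{sec:var}

We now construct M-labelings from weak LL-labelings. The idea is to give
a largest label to all multi-steps outside a chosen class. Domination
then turns into a variable condition (Section~\ref{sec:conc}). In
Section~\ref{sec:cex} we show that some such condition is unavoidable.

\subsection{Relaxing the condition}\label{sec:conc}

\begin{definition}
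A \emph{concurrency} consists of a symmetric relation $\smile_f$ on the
argument indices of each $f \in \FF$, and a set of rules that are called
\emph{open}. Two distinct positions of a proof term are
\emph{concurrent} in the following cases:
\begin{itemize}
\item
they branch at a function symbol $f$ into arguments $i$ and $j$ with
$i \smile_f j$,
\item
they branch at a rule symbol $\rho\colon l \to r$ into arguments $i$ and
$j$, and the positions of $x_i$ and $x_j$ in $l$ are concurrent, or
\item
one is above the other and carries the symbol of an open rule.
\end{itemize}
A proof term is \emph{admissible} if the positions of its rule symbols
are pairwise concurrent.

A rule $l \to r$ \emph{preserves} the concurrency if, whenever $x$ and
$y$ are equal or occur at concurrent positions of $l$, any two distinct
occurrences of $x$ and $y$ in $r$ are concurrent.
\end{definition}

\begin{definition}
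An occurrence of a variable in $A$ is \emph{blocked} if there is a rule
symbol in $A$ with which it is not concurrent. We write $\Blk(A)$ for the
set of variables with a blocked occurrence, and $\LBlk(A)$ for the set of
variables with a blocked live occurrence.
\end{definition}

Fix a weak LL-labeling for $\RR \cup \SS$ and a concurrency preserved by
all rules. For admissible $A$, let $\lambda(A)$ be the set of labels of
the redexes of $A$. Otherwise let $\lambda(A) = \top$, a new label above
all sets.

\begin{lemma}\label{lem:lambda}
The mapping $\lambda$ is an M-labeling.
\end{lemma}
\begin{proof}
If $C$ and $\theta$ are plain, then $C[A\theta]$ is admissible if and only
if $A$ is. So (M1) follows from the first property of weak LL-labelings.

For (M2) let $A \leadsto B$. We may assume that $A$ is admissible.
Unmarking a redex does not change the concurrency of the remaining rule
symbols, by the second clause in the definition of concurrent positions.
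So in this case $B$ is admissible and $\lambda(B) \subseteq \lambda(A)$.

Otherwise $A = C[l\sigma]$ and $B = C[r\sigma]$. Consider two rule symbols
of $B$. If one of them lies in $C$, or both lie in the same copy of some
$x\sigma$, they are concurrent because their originals in $A$ are. If they
lie in different copies of $x\sigma$ and $y\sigma$, then $x$ and $y$ are
equal or concurrent in $l$, and preservation applies. Hence $B$ is
admissible. The redexes of $B$ are residuals of those of $A$ after a step
that overlaps none of them. So $\lambda(A) \geqslant \lambda(B)$ by the
second property of weak LL-labelings.
\end{proof}

\begin{lemma}\label{lem:dom}
Let $A$ be a non-empty admissible multi-step with linear source $s$, and
let $s \dom \src(A')$. Then $A \dom A'$ if and only if
\[
\lambda(A) \geqslant \lambda(A') \qquad\text{and}\qquad
\LBlk(A') \subseteq \Blk(A)
\]
\end{lemma}
\begin{proof}
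Assume $A \dom A'$. The identity substitution gives
$\lambda(A) \geqslant \lambda(A')$. If there were an
$x \in \LBlk(A') \setminus \Blk(A)$, substituting a single step for $x$
would keep $A$ admissible and make $A'$ inadmissible, a contradiction.

Conversely, assume the two conditions. Then $A'$ is admissible. Let $C$
and $\sigma$ be given and put
\[
X = C[A\sigma] \qquad Y = C[\src(A')\sigma] \qquad Z = C[A' * \sigma]
\]
We must show $\lambda(X) \geqslant \lambda(Z)$, and may assume that $X$ is
admissible. Since $\lambda(X) \geqslant \lambda(C[s\sigma]) \geqslant
\lambda(Y)$, also $Y$ is admissible. Consider two rule symbols of $Z$.
\begin{itemize}
\item
If neither comes from $A'$, they are concurrent because their
counterparts in $Y$ are.
\item
If both come from $A'$, they are concurrent because $A'$ is admissible.
\item
If one comes from $A'$ and the other from $C$, concurrency depends only on
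the latter symbol and the position of the hole. It holds because $X$ is
admissible and $A$ is non-empty.
\item
Suppose one comes from $A'$ and the other from $x\sigma$, inserted at a
live occurrence of $x$. As $X$ is admissible and $x\sigma$ is not plain,
$x \notin \Blk(A)$. Hence $x \notin \LBlk(A')$ and the two symbols are
concurrent.
\end{itemize}
So $Z$ is admissible. The proof terms $Y$ and $Z$ have the same source.
Each redex of $Z$ that does not come from $A'$ is a redex of $Y$, so its
label is bounded by an element of $\lambda(X)$. Each redex of $A'$ has a
label bounded by that of a redex of $A$. In $Z$ and $X$ these two redexes
are placed in the same plain context $\src(C)$ and instantiated by the same
plain substitution $x \mapsto \src(x\sigma)$, so the bound persists. Thus
$\lambda(X) \geqslant \lambda(Z)$.
\end{proof}

We arrive at the announced strengthening of Theorem~\ref{thm:zfm}.

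\begin{theorem}\label{thm:conc}
Let $\RR$ be a left-linear TRS with a weak LL-labeling and a concurrency
preserved by its rules. Then $\RR$ is confluent if every critical peak
$t \Leftarrow_A s \Rightarrow_B u$ with admissible $A$ and $B$, labeled
$\Gamma$ and $\Delta$, admits a valley
\[
t \to^*_{<\Gamma} \cdot \Rightarrow_{B'} \cdot \to^*_{<\Gamma\Delta} \cdot
\leftarrow^*_{<\Gamma\Delta} \cdot \Leftarrow_{A'} \cdot
\leftarrow^*_{<\Delta} u
\]
with admissible $A'$ and $B'$ such that
\[
\lambda(A') \leqslant \Gamma \qquad \lambda(B') \leqslant \Delta \qquad
\LBlk(A') \subseteq \Blk(A) \qquad \LBlk(B') \subseteq \Blk(B)
\]
\end{theorem}
\begin{proof}
Let $\SS$ be a copy of $\RR$ with the same labels and open rules. We apply
Theorem~\ref{thm:main} to $\lambda$ and the empty base. Let $(A,B)$ be a
critical peak.

If $A$ is not admissible, develop it into single steps. Their labels are
below $\top = \lambda(A)$. So $t \leftarrow^* s \Rightarrow_B u$ has
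shape~\eqref{eq:dec} with $B' = B$ and $A' = u$, and all dominations follow
from $\leadsto^*$. The case of inadmissible $B$ is symmetric.

Otherwise take the given valley. Its terms are reducts of $s$ and hence
dominated by $s$. Lemma~\ref{lem:dom} yields $A \dom A'$ and $B \dom B'$.
\end{proof}

If no rule is open, admissible multi-steps are parallel. Then only those
parallel critical peaks remain whose redexes are pairwise concurrent, and
for finite $\RR$ there are finitely many. Three extreme choices are worth
spelling out. We call the relations $\smile_f$ \emph{full} if they relate
all indices; full relations are preserved by every rule.
\begin{enumerate}
\item[(a)]
\emph{Full relations, no open rules.} The admissible multi-steps are the
parallel ones. In the notation of Theorem~\ref{thm:zfm} we have
$\Blk(A) = \Var(s|_P)$, $\LBlk(A') = \Var(v|_Q)$, and
$\Blk(B) = \Var(s)$. So we recover exactly Theorem~\ref{thm:zfm}.
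\item[(b)]
\emph{Empty relations, no open rules.} Preservation means that $\RR$ is
linear. Admissible multi-steps have at most one redex and
$\Blk(A) = \Blk(B) = \Var(s)$. We recover, for weak LL-labelings, the
criterion for linear TRSs in~\cite[Section~3.1]{ZFM15}.
\item[(c)]
\emph{Full relations, all rules open.} Every multi-step is admissible and
no variable is blocked. There is no variable condition, but all critical
peaks must be joined.
\end{enumerate}
Our introductory example needs an intermediate choice.

\begin{example}\label{ex:proof}
For the TRS of Example~\ref{ex:intro}, let $\smile_{\m f}$ relate only the
indices $2$ and $3$, and let the rule not be open. The rule preserves this
concurrency: its right-hand side contains $x$ once, and the two
occurrences of $y_2$ branch into arguments $2$ and $3$. Up to symmetry,
the only non-trivial admissible critical peak has the source
\[
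s = \m f(\m f(\m f(x,y_1,z_1),y_2,z_2),y_3,z_3)
\]
and the targets
\[
t = \m f(\m f(x,y_2,J(y_2)),y_3,z_3) \qquad
u = \m f(\m f(x,y_1,z_1),y_3,J(y_3))
\]
Both $t$ and $u$ rewrite in one root step to $\m f(x,y_3,J(y_3))$. Index
$1$ is related to no other index, so all variables of $s$ are blocked in
both steps of the peak. Hence Theorem~\ref{thm:conc} with a constant
labeling shows confluence.
\end{example}

\begin{corollary}\label{cor:inert}
Let $\RR$ be left-linear. Suppose that any two occurrences of a variable
in a right-hand side branch at a symbol that occurs in no left-hand side.
If the ordinary critical peaks have decreasing valleys of single steps
for some weak LL-labeling, then $\RR$ is confluent.
\end{corollary}
\begin{proof}
Let $\smile_f$ be full if $f$ occurs in no left-hand side and empty
otherwise, and let no rule be open. By assumption this concurrency is
preserved. The source of a critical peak has no concurrent positions. So
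the admissible critical peaks are the ordinary ones, and all their
variables are blocked. Now apply Theorem~\ref{thm:conc}.
\end{proof}

\begin{remark}\label{rem:levy}
RTA open problem \#13~\cite{RTA13} asks, among other things, whether a
left-linear TRS is confluent if $t \to^= u$ or $u \to^= t$ for all its
critical pairs $(t,u)$. Corollary~\ref{cor:inert} gives a positive answer
for the systems it covers. Unlike the partial answer in~\cite{ZFM15}, it
permits non-terminating duplicating rules such as
$\m d(x) \to \m p(\m d(x),\m d(x))$.
\end{remark}

\subsection{Omitting the condition}\label{sec:cex}

Choice (c) removes the variable condition at the price of more peaks. One
might hope that parallel critical peaks alone are enough. This fails
already in the most restricted setting.

\begin{theorem}\label{thm:cex}
There is a finite linear TRS that is not confluent although
$t \pto \cdot \pfrom u$ holds for all its parallel critical pairs $(t,u)$.
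Hence Theorem~\ref{thm:zfm} is false without the variable condition, even
for linear TRSs and a constant labeling.
\end{theorem}
\begin{proof}
Let $e$ range over two constants $\m a$ and $\m b$. We abbreviate
$\m f(\m g^i(e),\m g^j(e))$ to $\pair{i}{j}_e$ and let $H$ be the set of
the six terms $\pair04_e$, $\pair05_e$, and $\pair33_e$. The TRS consists
of the following $25$ linear rules, where $1 \leqslant i \leqslant 3$ and
$h \in H$:
\begin{align*}
1\colon&\quad \m g(x) \to x &
4\colon&\quad h \to \m c \\
2\colon&\quad \m f(\m g^i(e),y) \to \m f(e,\m g^i(y)) &
5\colon&\quad \m c \to h \\
3\colon&\quad \pair0i_e \to \pair ii_e
\end{align*}
We have $\m c \to \pair04_e \to^* \m f(e,e)$ for both values of $e$. As
$\m f(\m a,\m a)$ and $\m f(\m b,\m b)$ are distinct normal forms, the TRS
is not confluent.

We list the parallel critical peaks $t \pfrom s \to u$, each with a term
$v$ such that $t \pto v \pfrom u$. Below the root, only rule~1 overlaps a
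left-hand side, and a parallel step removes at most one $\m g$ from each
argument of $\m f$. Omitting the subscript $e$, this gives:
\[
\begin{array}{c@{\qquad}l@{\qquad}l@{\qquad}l@{\qquad}l}
\text{rule} & s & t & u & v \\ \hline
2 & \m f(\m g^i(e),y) & \m f(\m g^{i-1}(e),y) & \m f(e,\m g^i(y)) &
    \m f(e,\m g^{i-1}(y)) \\
3 & \pair0i & \pair0{i-1} & \pair ii & \pair{i-1}{i-1} \\
4 & \pair04 & \pair03 & \m c & \pair33 \\
4 & \pair05 & \pair04 & \m c & \pair04 \\
4 & \pair33 & \pair23,\ \pair32 & \m c & \pair05 \\
4 & \pair33 & \pair22 & \m c & \pair04
\end{array}
\]
In the first two rows, $t = v$ if $i = 1$, and otherwise $t \to v$ by rule
2 and rule 3, respectively. There $u \pto v$ holds by rule~1. In the other
rows $t \to^= v$ by rule 2 or 3, and $u \to v$ by rule~5.

At the root, distinct rules overlap in just two ways. Rules 2 and 4
overlap in $\pair33$, with reducts $\pair06$ and $\m c$; both rewrite in
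one step to $\pair05$. Two rules of type~5 overlap in $\m c$; both reducts
rewrite in one step to $\m c$.
\end{proof}

Only the first row of the table violates the variable condition. Rule~3
doubles a tower of $\m g$'s, and rule~2 stacks the two copies. So parallel
redexes become nested, and a parallel critical peak never contracts two
nested redexes. This also shows that the variable condition in Toyama's
criterion~\cite{T81} is essential. Overlaps with nested redexes are the
only obstacle.

\begin{corollary}\label{cor:nested}
Suppose that no redex of the left-linear TRS $\RR$ can overlap two redexes
that are nested and do not overlap each other. Then
Theorem~\ref{thm:zfm} holds for $\RR$ without the variable condition, and
the parallel steps in the valley may be replaced by multi-steps.
\end{corollary}
\begin{proof}
Let $(A,B)$ be a critical peak in which, say, $B$ has a redex $\pi$ at the
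root. By assumption, the redexes of $A$ that overlap $\pi$ are pairwise
parallel. None of them overlaps a second redex of $B$, since that redex
would be nested below $\pi$. As the overlap graph is connected, $(A,B)$ is
a parallel critical peak. Now use Theorem~\ref{thm:conc} with choice~(c).
\end{proof}

\section{Assessment}\label{sec:ass}

We first show that Theorem~\ref{thm:main} strictly subsumes three earlier
criteria, and then discuss further related work.

\subsection{Interrelationships}

\paragraph{Parallel critical peaks.}
Theorem~\ref{thm:zfm} is choice (a) in Theorem~\ref{thm:conc}. The next
example shows that the inclusion is strict, no matter which labeling is
used in Theorem~\ref{thm:zfm}.

\begin{example}
Consider the rule $(x+y)+z \to (x+z)+y$ and write $[p,q,r]$ for
$((x+p)+q)+r$. The critical peak is
\[
t = [z,y,w] \leftarrow [y,z,w] \to [y,w,z] = u
\]
Since $t \to [y,z,w] \leftarrow u$, choice (b) with a constant labeling
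shows confluence.

Suppose that Theorem~\ref{thm:zfm} applied for some weak LL-labeling. The
reducts of the peak are the six permutations of $[y,z,w]$. Each allows an
\emph{inner} step, which swaps the first two entries, and an \emph{outer}
step, which swaps the last two. These two steps overlap. Identifying all
variables maps all inner steps to one step, with label $\gamma$, and all
outer steps to one step, with label $\delta$. Comparisons of labels persist
under this substitution.

If $\gamma < \delta$, the first segment of the valley is empty and an outer
step can occur only as the very first step from $t$. So the last entry
never becomes $z$, and $u$ is not reached.

Otherwise the last segment is empty, so the step at $Q$ starts in $u$. Both
redexes of $u$ retain $w$, so the variable condition forces
$Q = \varnothing$. If $\delta < \gamma$, no inner step is left and the
first entry cannot change. If not, the valley has at most one step. Both
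are impossible.
\end{example}

\paragraph{Compositional rule labeling.}
The criterion of Shintani and Hirokawa \cite[Section~6]{SH24} takes two
rule labelings $\varphi$ and $\psi$ that both assign $0$ exactly to the
rules of a confluent subsystem $\CC$. Backward steps are labeled by one of
them and forward steps by the other, in both ways, and a parallel step gets
its largest label. The parallel critical peaks with labels other than
$(0,0)$ must be closed as in Theorem~\ref{thm:zfm}, including the variable
condition, but with conversions in place of the three segments of smaller
steps.

To derive this criterion, label $\RR$ by $\varphi$ and its copy $\SS$ by
$\psi$, and form $\lambda$ with choice~(a). The two copies of $\CC$ and the
label $\{0\}$ are a base. We may assume that the conversions contain only
variables of the source $s$, since substituting $s$ for any others does not
affect the variable condition. For a rule labeling and choice~(a),
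$\Var(w) \subseteq \Var(s)$ implies $s \dom w$: if $C[s\sigma]$ is
parallel then so is $C[w\sigma]$, and it uses no further rules. So
Lemma~\ref{lem:dom} makes the admissible critical peaks with labels other
than $(\{0\},\{0\})$ decreasing. The inadmissible ones are decreasing as in
the proof of Theorem~\ref{thm:conc}, and Theorem~\ref{thm:main} applies.

\begin{example}
The criterion of~\cite{SH24} fails for the TRS of Example~\ref{ex:intro},
whose only proper subsystem is empty. In one of the two ways of labeling
the peak of Example~\ref{ex:proof}, the inner step has a label at least as
large as the outer one. Then the conversion must have the form
$t \to^* v \pfrom^Q u$. The variable $y_1$ occurs in $u$ but not in $t$,
and only the root redex of $u$ erases it. Hence $Q = \{\epsilon\}$ and
$y_3 \in \Var(v|_Q)$, whereas $y_3 \notin \Var(s|_1)$.
\end{example}

\paragraph{Simultaneous critical peaks.}
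Okui~\cite{O98} requires $t \to^* \cdot \Leftarrow u$ for all critical
peaks $t \Leftarrow s \to u$ of a multi-step and a single step. This is
Corollary~\ref{cor:single} for choice (c) and the rule labeling that
assigns $1$ to all rules of $\RR$ and $0$ to all rules of its copy.

\begin{example}
Okui's criterion also fails for Example~\ref{ex:intro}. In
\[
\m f(\m f(\m f(\m f(x,y_1,z_1),y_2,z_2),y_3,z_3),y_4,z_4)
\]
contract the redexes at $\epsilon$ and $11$ to obtain $t$, and the redex
at $1$ to obtain
$u = \m f(\m f(\m f(x,y_1,z_1),y_3,J(y_3)),y_4,z_4)$. Neither $y_1$ nor
$y_3$ occurs in $t$. To erase $y_1$ from $u$ one needs the redex at $1$,
and to erase $y_3$ one needs the redex at $\epsilon$. These overlap, so no
multi-step from $u$ reaches a reduct of $t$.
\end{example}

\subsection{Related work}

Felgenhauer~\cite{F15} generalized Okui's criterion by labeling
multi-steps. Dowek, F\'erey, Jouannaud, and Liu~\cite{DFJL22} use
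decreasing diagrams for nested critical pairs, in a higher-order setting.
Corollary~\ref{cor:single} and choice (c) are criteria of these kinds, and
we claim no novelty for them in isolation. What is new is that the labeling
can discard multi-steps. The last example shows the benefit: for a single
rule, a rule labeling does not help to join the offending peak, while the
concurrency of Example~\ref{ex:proof} makes it irrelevant.

Critical peaks of multi-steps and their vertical decomposition are due to
Hirokawa, Nagele, van Oostrom, and Oyamaguchi~\cite{HNOO19}. They compose
decreasing diagrams for one particular labeling, and
Lemma~\ref{lem:comp} follows the same plan for all M-labelings. Their
hot-decreasingness criterion also integrates development closed critical
pairs. We do not claim to subsume its finite test. Commutation versions of
the criteria based on parallel critical pairs appear in~\cite{HKST24}.

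Van Oostrom showed by an example, reported in~\cite{HM11}, that ordinary
critical peaks do not suffice for the rule labeling once rules duplicate.
The TRS in Theorem~\ref{thm:cex} borrows from that example the idea of
multiplying a step. It adds the stacking rule, which hides the extra steps
from parallel critical peaks.

\section{Implementation}\label{sec:imp}

We have not implemented our results, but the new parameter of
Theorem~\ref{thm:conc} requires little search. Let $\RR$ be finite and let
no rule be open. Fix a weak LL-labeling, and for some of the parallel
critical peaks fix a valley that has the required labels.

Treat the statements $i \smile_f j$ as propositional atoms. The concurrency
of two given positions is an atom or false. Hence ``$A$ is admissible'',
``$x \notin \Blk(A)$'', and ``$x \notin \LBlk(A')$'' are conjunctions of
atoms or false. The hypotheses of Theorem~\ref{thm:conc} are implications
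between such conjunctions:
\begin{itemize}
\item
every rule preserves the concurrency;
\item
if a peak with a valley is admissible, so are $A'$ and $B'$;
\item
if moreover $x \notin \Blk(A)$ then $x \notin \LBlk(A')$, and likewise for
$B$;
\item
a peak without a valley is not admissible.
\end{itemize}
These form a finite set of Horn clauses. So if some concurrency works for
the chosen valleys, then there is a least one, and unit propagation finds
it.

\section{Conclusion}\label{sec:con}

We have given one decreasing diagrams criterion for left-linear TRSs that
covers single steps, parallel steps, multi-steps, and the classes between
them. By Lemma~\ref{lem:dom}, the variable condition of~\cite{ZFM15} is
precisely what domination requires when only parallel steps are admitted.
Other classes lead to other conditions and to new finite criteria.
Theorem~\ref{thm:cex} shows that the condition cannot be dropped
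altogether.

The joins in that counterexample use steps on both sides, so it does not
settle RTA open problem \#13, to which we have only the partial answer of
Remark~\ref{rem:levy}. It also remains to be seen how much is gained in
practice, in particular from the term orders of Remark~\ref{rem:pairs}.

\end{document}
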